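\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\ini{\operatorname{in}}
\def\Sagbi{{\textsc{Sagbi}}}
\allowdisplaybreaks

\begin{document}

\title[Khovanskii bases and infinite Sagbi bases]{Khovanskii bases, infinite Sagbi bases and algebras of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns, Conca and Lembo determined when the $t$-minors of a generic matrix are a \Sagbi{} basis for some monomial order. (i) We extend their classification from monomial orders to all valuations with one-dimensional leaves, and we locate the obstruction in degree at most $3$. (ii) With four exceptions, we decide which algebras of minors have a finite universal \Sagbi{} basis. In particular, every Grassmannian of infinite cluster type has an initial algebra that is not finitely generated. This disproves a conjecture of Bruns and Conca.
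\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $X$ an $m\times n$ matrix of indeterminates, $m\le n$. For $1\le t\le m$ we write $\cM_t$ for the set of $t$-minors of $X$ and $A_t(m,n)$ for the subalgebra $K[\cM_t]$ of $K[X]$. The algebra $G(m,n)=A_m(m,n)$ is the coordinate ring of a Grassmannian. Given a monomial order, a \Sagbi{} basis of a subalgebra is a subset whose initial monomials generate the monoid of all its initial monomials \cite{RS}. A finite \Sagbi{} basis yields a toric degeneration, but it need not exist. For diagonal orders the algebras of minors behave well: $\cM_m$ is a \Sagbi{} basis of $G(m,n)$ \cite{Stu}, and $A_t(m,n)$ has a finite \Sagbi{} basis in characteristic zero or large enough characteristic \cite{BC1}, \cite[Sect.~6.4]{BCRV}.

Bruns, Conca and Lembo \cite[Thm.~7.1]{BCL} proved that $\cM_t$ is a \Sagbi{} basis for some monomial order exactly when $t=1$, $t=m$ or $m=n=t+1$. Their proof uses the Newton polytope of a product of minors, and so it depends on the coordinates $X_{ij}$. It leaves open whether $\cM_t$ can be a Khovanskii basis, in the sense of Kaveh and Manon \cite{KM}, for a valuation that does not come from a monomial order. Theorem \ref{Khov} says that no new cases arise. Moreover, outside the three cases the minors fail in degree $2$ or $3$. Consequently the defining ideal of $A_t(m,n)$ then has no toric initial ideal at all (Corollary \ref{toric}). The proof rests on three-term relations and the ultrametric inequality.

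In Section \ref{Univ} we pass from the best monomial order to the worst. Bruns and Conca \cite[Sect.~3]{BC2} conjectured that $G(m,n)$ has a finite universal \Sagbi{} basis, that is, a finite set that is a \Sagbi{} basis for every order. Such bases were computed in \cite[Sect.~8]{BCL} for $A_2(3,3)$, $G(3,6)$ and $G(3,7)$. Theorem \ref{infinite} shows that the conjecture fails whenever $(m-2)(n-m-2)\ge4$, for instance for $G(3,9)$ and $G(4,8)$. In fact there is a single order that admits no finite \Sagbi{} basis. By Scott's classification \cite{Sco}, these are exactly the Grassmannians of infinite cluster type. For $1<t<m$ we obtain the same conclusion whenever $(m-2)(n-2)\ge4$. This range includes the polynomial rings $A_{m-1}(m,m)$ with $m\ge4$. Our classification falls short of being complete by four algebras: we do not know the answer for $A_2(3,5)$, $G(3,8)$, $G(4,7)$ and $G(5,8)$.

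The negative results reduce to three small formats, treated in Sections \ref{Two} and \ref{Three}. Their proofs hold over every field and need no computer. In Section \ref{Two} we find the pattern of Robbiano and Sweedler's example $K[x+y,xy,xy^2]$ \cite{RS} inside a degeneration of the algebra. The method of exhibiting a limit ray that is missing from the cone of initial monomials is known from invariant rings and related algebras; see \cite{Kur1,Kur2,Rei}. In Section \ref{Three} the obstruction is the value semigroup of a nodal curve. See Ilten and Wrobel \cite{IW} for finite generation of the value semigroups of rational curves.

\section{Basics of orders and valuations}

We set $[m]=\{1,\dots,m\}$ and write $[I|J]$ for the minor with rows $I$ and columns $J$. The algebra $A=A_t(m,n)$ is graded so that the $t$-minors span $A_1$.

A \emph{valuation} on a $K$-domain is a map $f\mapsto|f|$ from its nonzero elements to a totally ordered abelian group, written multiplicatively, such that
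$$
|fg|=|f||g|,\qquad |f+g|\le\max(|f|,|g|),\qquad |c|=1\text{ for }c\in K^*.
$$
The symbol $|0|$ is smaller than all values. A valuation extends to the fraction field and, after enlarging the group, to every extension field.

\begin{definition}
A valuation on $A=A_t(m,n)$ has \emph{one-dimensional leaves} if for all $k$ and all nonzero $f,g\in A_k$ with $|f|=|g|$ there is $c\in K$ with $|f-cg|<|f|$. For such a valuation, $\cM_t$ is a \emph{Khovanskii basis in degree $k$} if each nonzero element of $A_k$ has the same value as some product of $k$ elements of $\cM_t$. It is a \emph{Khovanskii basis} if this holds for all $k$.
\end{definition}

A monomial order gives the valuation $|f|=\ini(f)$, and for it Khovanskii bases are \Sagbi{} bases.

For an algebra $A$ we let $\ini(A)$ denote the \emph{monoid} of initial monomials of its nonzero elements. We call a graded subalgebra of a polynomial ring \emph{universally finite} if $\ini(A)$ is finitely generated for every monomial order. This is equivalent to the existence of a finite universal \Sagbi{} basis (compare \cite{Kur1}). Indeed, by comparison of Hilbert functions, a finite homogeneous \Sagbi{} basis remains one for all orders that select the same initial monomials from it. These orders form an open subset of the compact space of all monomial orders.

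We also use total orders on Laurent monomials that are compatible with multiplication. For rational functions we put $\ini(f/g)=\ini(f)/\ini(g)$. Similarly, a list $w=(w_1,\dots,w_r)$ of weights, compared lexicographically, defines the initial form $\ini_w(f)$, made of the terms of largest weight. Initial forms are multiplicative. They are additive on elements of equal weight, provided that the sum of the initial forms is nonzero.

\begin{lemma}\label{zero}
Let $A$ be universally finite, and let $\bar A$ be its image when some variables are set to $0$. Then $\ini(\bar A)$ is finitely generated for every order on the Laurent monomials in the remaining variables.
\end{lemma}

\begin{proof}
Compare monomials first by total degree. Next prefer the smaller degree in the deleted variables. Then compare the factors in the remaining variables by the given order, and finally break ties lexicographically. This is a monomial order. A homogeneous $f\in A$ has nonzero image $\bar f$ if and only if $\ini(f)$ avoids the deleted variables, and in that case $\ini(f)=\ini(\bar f)$. So $\ini(\bar A)$ is generated by the generators of $\ini(A)$ that avoid these variables.
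\end{proof}

\section{Are the minors a Khovanskii basis?}

\begin{theorem}\label{Khov}
The following are equivalent:
\begin{enumerate}
\item $\cM_t$ is a Khovanskii basis of $A_t(m,n)$ for some valuation with one-dimensional leaves;
\item for some such valuation, $\cM_t$ is a Khovanskii basis in degrees $2$ and $3$;
\item $t=1$, or $t=m$, or $m=n=t+1$.
\end{enumerate}
If \textup{(3)} fails and $(t,n)\ne(2,4)$, then $\cM_t$ is never a Khovanskii basis in degree $2$.
\end{theorem}

The $t$-minors of a generic $(t+1)\times(t+1)$ matrix are algebraically independent. As in \cite{BCL}, we exploit this fact on submatrices. By a \emph{tie of degree $k$} we mean two different products, each of $k$ $t$-minors of one and the same $(t+1)\times(t+1)$ submatrix of $X$, that have equal values.

\begin{lemma}\label{notie}
If $\cM_t$ is a Khovanskii basis in degree $k$, then there is no tie of degree $k$.
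\end{lemma}

\begin{proof}
Let $M,M'$ be a tie in the submatrix $X'$, and choose $c\in K$ with $|M-cM'|<|M|$. The finite-dimensional space $A_k$ has only finitely many values. By repeatedly cancelling the top value we can therefore write $M-cM'$ as a linear combination of products of $t$-minors, all of value smaller than $|M|$. Set the variables outside $X'$ to $0$ in this equation. The products of minors of $X'$ are unchanged, and all others vanish. What is left is a nontrivial relation among the $t$-minors of $X'$, which is impossible.
\end{proof}

\begin{lemma}\label{three}
Let $N$ be an $r\times3$ matrix with nonzero entries in a valued field. Suppose that the entries of each row sum to $0$, and that
\begin{equation}\label{cross}
|N_{ia}N_{jb}|\ne|N_{ib}N_{ja}|\qquad\text{for all } i\ne j,\ a\ne b.
\end{equation}
Then $r\le3$. If $r=3$, each row has two entries of equal value and one of smaller value, and the three smaller entries lie in different columns.
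\end{lemma}

\begin{proof}
In each row the maximal value is attained in at least two columns. By \eqref{cross}, no pair of columns does this for two different rows. There are only three pairs of columns, and both assertions follow.
\end{proof}

Condition \eqref{cross} is unchanged when columns are rescaled. So the bound $r\le3$ holds whenever the columns satisfy a linear relation with three nonzero coefficients.

\begin{proposition}\label{tie}
Let $1<t<m$ and $n\ge t+2$. Every valuation on $K(X)$ has a tie of degree $2$ or $3$. Unless $(t,n)=(2,4)$, it has a tie of degree $2$.
\end{proposition}

\begin{proof}
We may assume that $m=t+1$. Let $x_1,\dots,x_n$ be the columns of $X$, and suppose that there is no tie of degree $2$. The matrices used below then satisfy \eqref{cross}, since the four minors in any of their $2\times2$ submatrices involve only $t+1$ columns of $X$.

The vectors $x_1,\dots,x_{t+2}$ satisfy a linear relation over $K(X)$ in which all coefficients are nonzero. Hence so do the three vectors
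$$
x_1\wedge\dots\wedge x_{t-1}\wedge x_j,\qquad j=t,\ t+1,\ t+2.
$$
Their coordinates form a $(t+1)\times3$ matrix of $t$-minors, and Lemma \ref{three} gives $t=2$. Next take the matrix with rows $x_1\times x_j$, $j=2,\dots,n$. Its columns satisfy the relation with coefficients $X_{11},X_{21},X_{31}$. Thus $n-1\le3$, and $(t,n)=(2,4)$.

It remains to find a tie of degree $3$. Rescale the columns of $X$ so that $x_1+x_2+x_3+x_4=0$, and let $p^i_{ab}=-p^i_{ba}$ be the $i$th coordinate of $x_a\times x_b$. For each $a\in[4]$, Lemma \ref{three} applies to the matrix $(p^i_{ab})_{i\in[3],\,b\ne a}$. Let $s_i(a)$ be the index $b\ne a$ for which $|p^i_{ab}|$ is smallest. Then $i\mapsto s_i(a)$ is a bijection from $[3]$ to $[4]\setminus\{a\}$.

Put $M_i=\max_{a\ne b}|p^i_{ab}|$, and call $a$ \emph{high for $i$} if $|p^i_{ab}|=M_i$ for some $b$. In that case there are two such indices $b$, and they are high for $i$ as well. So for each $i$ at most one of the four indices is not high. Hence some index, say $4$, is high for all three values of $i$. Renumber the rows so that $s_i(4)=i$.

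For distinct $i,j\in[3]$ we now have $|p^i_{j4}|=M_i$, and therefore $s_i(j)\ne4$. Bijectivity forces $s_j(j)=4$ for $j=1,2,3$. This means that
$$
|p^1_{12}|=|p^1_{13}|,\qquad |p^2_{23}|=|p^2_{21}|,\qquad |p^3_{31}|=|p^3_{32}|.
$$
So $p^1_{12}p^2_{23}p^3_{31}$ and $p^1_{13}p^2_{21}p^3_{32}$ have the same value. Both have degree $2$ in each of $x_1,x_2,x_3$. The rescaling thus does not affect the equality, and we have a tie in the first three columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Khov}]
In the cases listed in (3), $\cM_t$ is a \Sagbi{} basis for a suitable monomial order \cite[Thm.~7.1]{BCL}. So (3) implies (1), and (1) implies (2). If (3) fails, then $1<t<m$ and $n\ge t+2$. Extend the valuation to $K(X)$ and combine Proposition \ref{tie} with Lemma \ref{notie}.
\end{proof}

Let $J\subset K[Y_\mu:\mu\in\cM_t]$ be the defining ideal of $A_t(m,n)$. We call an ideal \emph{toric} if it is the kernel of a homomorphism that sends each $Y_\mu$ to a scalar multiple of a Laurent monomial.

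\begin{corollary}\label{toric}
If $1<t<m$ and $n\ge t+2$, then $\ini_\omega(J)$ is not toric for any weight vector $\omega$.
\end{corollary}

\begin{proof}
The weight $\omega$ filters $A_t(m,n)$, with associated graded ring $K[Y]/\ini_\omega(J)$. Suppose that this ring embeds in a Laurent polynomial ring so that the $Y_\mu$ become terms. Fix an order on the Laurent monomials. Assign to $f\ne0$ its filtration degree together with the initial monomial of its class, and compare such pairs lexicographically. This is a valuation with one-dimensional leaves for which $\cM_t$ is a Khovanskii basis, contradicting Theorem \ref{Khov}.
\end{proof}

\begin{remark}
Over an algebraically closed field, Corollary \ref{toric} says that the tropical variety of $J$ has no maximal prime cone. The valuation in Theorem \ref{Khov} is arbitrary, but the generators are the minors. We make no claim about other bases of the vector space $A_1$.
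\end{remark}

\section{Is there a finite universal \Sagbi{} basis?}\label{Univ}

\begin{theorem}\label{infinite}
There is a monomial order for which $A_t(m,n)$ has no finite \Sagbi{} basis if
\begin{enumerate}
\item $1<t<m$ and $(m-2)(n-2)\ge4$, or
\item $t=m$ and $(m-2)(n-m-2)\ge4$.
\end{enumerate}
All other algebras $A_t(m,n)$, except possibly $A_2(3,5)$, $G(3,8)$, $G(4,7)$ and $G(5,8)$, have a finite universal \Sagbi{} basis.
\end{theorem}

Let $\tilde A_t(m,n)\supset A_t(m,n)$ be the algebra spanned, for all $k$, by those products of $k$ minors of $X$ that have total degree $tk$. Here the minors may have any size, and the empty minor is $1$.

\begin{lemma}\label{descent}
\textup{(1)} If one of $A_t(m,n+1)$, $A_t(m+1,n)$ and $A_{t+1}(m+1,n+1)$ is universally finite, then so is $A_t(m,n)$.

\textup{(2)} If $G(m,m+n)$ or $G(n,m+n)$ is universally finite, then so is $\tilde A_t(m,n)$.
\end{lemma}

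\begin{proof}
For the first two algebras in (1), set the extra column or row to $0$ and use Lemma \ref{zero}.

For $A_{t+1}(m+1,n+1)$, specialize to the block diagonal matrix with blocks $X$ and $(z_1)$. For $G(m,m+n)$, specialize to $(\operatorname{diag}(z_1,\dots,z_m)\mid X)$. Given an order on $K[X]$, extend it to $K[X,z]$ by comparing the $X$-parts first. By Lemma \ref{zero} the specialized algebra has a finitely generated initial monoid. It is bigraded by the degrees in $X$ and in $z$. Let $C$ be the sum of its components of bidegree $(tk,k)$ in the first case and $(tk,(m-t)k)$ in the second, $k\ge0$. Then $\ini(C)$ is the intersection of a finitely generated monoid with a rational hyperplane, so it is finitely generated.

In each monomial occurring in $C$, the $X$-part determines the $z$-part. Hence the substitution $z_i=1$ is compatible with taking initial monomials. It maps $C$ onto $A_t(m,n)$ and $\tilde A_t(m,n)$, respectively. The case of $G(n,m+n)$ follows by transposing $X$.
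\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
By Propositions \ref{two} and \ref{cof} below, none of
$$
A_2(3,6),\quad A_2(4,4),\quad A_3(4,4),\quad \tilde A_2(3,6),\quad \tilde A_2(4,4)
$$
is universally finite. In case (1) we apply Lemma \ref{descent}(1) repeatedly. We start from $A_2(3,6)$ if $m=3$, from $A_2(4,4)$ if $t\le m-2$, and from $A_3(4,4)$ if $t=m-1\ge3$. By Lemma \ref{descent}(2), $G(3,9)$, $G(6,9)$ and $G(4,8)$ are not universally finite. Every pair $(m,n)$ in case (2) arises from one of these by the steps $(m,n)\mapsto(m,n+1)$ and $(m,n)\mapsto(m+1,n+1)$, to which Lemma \ref{descent}(1) applies.

The positive part follows from known results. The cases $t=1$ and $t=m=n$ are trivial. By \cite[Thm.~6.1]{BCL}, for every order the initial monomials of the maximal minors generate an algebra of dimension $\dim G(m,n)$. For $n=m+1$ they are thus algebraically independent, and $\cM_m$ is a \Sagbi{} basis.

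Let $t=m$, and let $m=2$ or $m=n-2$. Up to signs of the variables, $J$ is the Pl\"ucker ideal of $G(2,n)$. Let $T$ be the toric ideal of the initial monomials of $\cM_m$. By \cite[Lemma~11.3, Thm.~11.4]{Stu} there is a weight $\omega$ with $\ini_\omega(J)\subset T$, and equality implies that $\cM_m$ is a \Sagbi{} basis. As $T$ contains no monomial, $\ini_\omega(J)$ belongs to a cone of the tropical Grassmannian. The initial ideals of the maximal cones are prime \cite[Sect.~4]{SS}. Since $\ini_\omega(J)$ degenerates to one of them, it is prime too. It has the same dimension as $T$, so it equals $T$.

Finite universal \Sagbi{} bases of $A_2(3,3)$, $G(3,6)$ and $G(3,7)$ are obtained by computer in \cite[Thms.~8.1, 8.4, 8.6]{BCL}. By Lemma \ref{descent}(2), $\tilde A_2(3,4)$ is universally finite. It equals $A_2(3,4)$. Indeed, for $m=3$ and $u\le1$, a Pl\"ucker relation writes the product of a $3$-minor and a $u$-minor as a linear combination of products of a $2$-minor and a $(u+1)$-minor.
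\end{proof}

\section{Infinite \Sagbi{} bases for $A_2(4,4)$ and $A_2(3,6)$}\label{Two}

Let $(m,n)$ be $(4,4)$ or $(3,6)$. We read the row indices and the first $m$ column indices modulo $m$. In the $3\times6$ case the last three columns are called $1',2',3'$. The \emph{small} variables are the $X_{i+2,i}$ in the $4\times4$ case and the $X_{ii'}$ in the $3\times6$ case.

Let $w_1$ be the degree in $X_{11},\dots,X_{mm}$, let $w_2$ be minus the degree in the small variables, and put $w=(w_1,w_2)$. We order monomials by total degree, then by $w$, and then by a lexicographic order in which $X_{21}$ is the largest variable.

\begin{proposition}\label{two}
For this order, neither $A_2(m,n)$ nor $\tilde A_2(m,n)$ has a finite \Sagbi{} basis.
\end{proposition}

\begin{proof}
Put $u=\prod_{i=1}^mX_{i+1,i}$ and $v=\prod_{i=1}^mX_{i-1,i}$. We first give terms $\lambda,\mu$ and elements $\theta,\gamma\in A_2(m,n)$ with
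\begin{equation}\label{tg}
\ini_w(\theta)=\lambda+\mu,\qquad \ini_w(\gamma)=\lambda\mu .
\end{equation}

In the $4\times4$ case let $\lambda=u$ and $\mu=v$. Set $P=[12|34][34|12]$ and $P'=[14|23][23|14]$. Then
\begin{gather*}
\ini_w(P)=X_{14}X_{23}X_{32}X_{41},\qquad \ini_w(P')=X_{12}X_{43}X_{21}X_{34},\\
[13|24][24|13]=\ini_w(P)+\ini_w(P')-u-v.
\end{gather*}
So $\theta=P+P'-[13|24][24|13]$ and $\gamma=PP'$ satisfy \eqref{tg}.

In the $3\times6$ case put $a=\prod_iX_{i-1,i'}$ and $b=\prod_iX_{i+1,i'}$, and let $\lambda=ua$, $\mu=-vb$. Consider the $3\times3$ matrix of signed $2$-minors
$$
N_{ij}=X_{i+1,i}X_{i-1,j'}-X_{i-1,i}X_{i+1,j'}.
$$
It is the product of a matrix of determinant $u-v$ with the right half of $X$. Hence $\ini_w(\det N)=(u-v)(a+b)$. The products $P=N_{12}N_{23}N_{31}$ and $P'=N_{13}N_{21}N_{32}$ have initial forms $ub$ and $-va$. So $\theta=\det N-P-P'$ and $\gamma=PP'$ satisfy \eqref{tg}.

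\smallskip
\noindent{\bf Claim 1.} There are a monomial $D$ and elements $F_j\in A_2(m,n)$ with $\ini_w(F_j)=D\mu^j$ for all $j\ge0$.
\smallskip

If $l\in[m]\setminus\{i,j\}$, the minor with rows $i,l$ and columns $j,l$ has initial form $\pm X_{ij}X_{ll}$. Apply this to each factor $X_{i-1,i}$ of $\mu$ with $l=i+1$, and to each factor $X_{i+1,i'}$ with $l=i$. The product $F_1$ of these minors, with a suitable sign, has initial form $D\mu$. Here $D=X_{11}X_{22}X_{33}X_{44}$ or $D=(X_{11}X_{22}X_{33})^2$. Accordingly, take $F_0=[12|12][34|34]$ or $F_0=[12|12][13|13][23|23]$. Now define
\begin{equation}\label{rec}
F_{j+1}=\theta F_j-\gamma F_{j-1}.
\end{equation}
The claim follows by induction from \eqref{tg}, since $(\lambda+\mu)\mu^j-\lambda\mu^j=\mu^{j+1}$.

\smallskip
\noindent{\bf Claim 2.} No $f\in\tilde A_2(m,n)$ has initial term $\mu^k$ with $k\ge1$.
\smallskip

Suppose that $f$ does. We may assume that $f$ is homogeneous in every row and every column. Its column degrees are then $k$ and its row degrees are $nk/m$. Since $w_1(\mu)=0$, no variable $X_{ii}$ occurs in $f$.

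The polynomial $f$ is a linear combination of products of $r=nk/2$ minors. Let $Q$ be a generic $m\times m$ matrix with columns $q_i$, and let $x_j$ be the columns of $X$. Every minor of $Q^{-1}X$, multiplied by $\det Q$, is up to sign a maximal minor of $(Q\mid X)$. Therefore
$$
F(Q\mid X)=(\det Q)^rf(Q^{-1}X)
$$
is a polynomial, and a permutation of the rows changes it at most by a sign. It has degree $k$ in each $x_j$ and degree $r-nk/m=k$ in each $q_i$.

As $f$ does not involve $X_{ii}$, the polynomial $F$ is invariant under $x_i\mapsto x_i+sq_i$. It is also invariant under $(q_i,x_i)\mapsto(sq_i,s^{-1}x_i)$. Thus it is fixed by a Borel subgroup of the group $\operatorname{SL}_2$ acting on the pair $(q_i,x_i)$. A morphism from $\mathbb P^1$ to an affine space is constant, so $F$ is fixed by all of $\operatorname{SL}_2$. In particular, exchanging $q_i$ and $x_i$ changes $F$ at most by a sign.

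Let $\varepsilon_1,\dots,\varepsilon_m$ be the unit vectors. The term $\lambda$ contains exactly one variable from each column. So the coefficient of $\lambda^k$ in $f$ is the value of $F$ at
$$
(q_i,x_i,x_{i'})=(\varepsilon_i,\varepsilon_{i+1},\varepsilon_{i-1}),\qquad i\in[m],
$$
where $x_{i'}$ is omitted in the $4\times4$ case. Exchange $q_i$ and $x_i$ for all $i$, and then apply the row permutation $\varepsilon_i\mapsto\varepsilon_{i-1}$. We arrive at $(\varepsilon_i,\varepsilon_{i-1},\varepsilon_{i+1})$. There the value of $F$ is, up to sign, the coefficient of $\mu^k$. Hence $\lambda^k$ occurs in $f$. But $\lambda$ and $\mu$ have the same degree and weight, and $X_{21}$ divides only $\lambda$. So $\lambda^k>\mu^k$, and this contradiction proves Claim 2.

\smallskip
Suppose that the initial monoid of one of the two algebras were finitely generated. Its exponent vectors would then span a closed rational cone. By Claim 1 this cone contains the exponent vector of $\mu$. So a power of $\mu$ is an initial term, contradicting Claim 2.
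\end{proof}

\begin{remark}
In the $4\times4$ case, $\theta^2-4\gamma$ is the classical discriminant for the two transversals of the four lines $\langle\varepsilon_i,x_i\rangle$ in $\mathbb P^3$. Recursions like \eqref{rec} with this discriminant describe infinite mutation sequences in the cluster algebra $G(4,8)$; see \cite{DFGK,HP}. Such sequences suggested the construction above.
\end{remark}

\section{An infinite \Sagbi{} basis for $A_3(4,4)$}\label{Three}

The algebra $A_3(4,4)$ is a polynomial ring, and its $16$ generators are a \Sagbi{} basis for the order of \cite[Prop.~7.2]{BCL}. Nevertheless we have:

\begin{proposition}\label{cof}
The algebra $A_3(4,4)$ is not universally finite.
\end{proposition}

We set $X_{31}=X_{24}=X_{42}=0$ and make an invertible monomial change of the other $13$ variables:
$$
X=\begin{pmatrix}
e_1/(y_1y_4)& a_1/y_1& e_0/\Pi& a_3/y_3\\
1/y_1& e_2/(y_1y_2)& a_2/y_2&0\\
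0&1/y_2& e_3/(y_2y_3)&1/y_3\\
1/y_4&0& a_4/y_4& e_4/(y_3y_4)
\end{pmatrix},\qquad \Pi=y_1y_2y_3y_4 .
$$
Let $B$ be the $K$-algebra generated by the entries of $X^{-1}$. By Jacobi's identity, the minor of $X^{-1}$ with rows $I$ and columns $J$ is $\pm[J^c|I^c]/\det X$. So every minor of $X$, divided by $\det X$, belongs to $B$.

Put $\delta=\Pi\det X$ and $(z_{ij})=\delta X^{-1}$. Expanding the cofactors gives $z_{31}=e_2+e_4$ and
\begin{equation}\label{z}
\begin{aligned}
z_{11}&=-e_2a_4-e_4a_2\,y_1/y_2+e_2e_3e_4/(y_2y_3),\\
z_{33}&=-e_2a_3-e_4a_1\,y_2/y_1+e_1e_2e_4/(y_1y_4),\\
z_{24}&=e_1a_2+e_3a_3\,y_4/y_3-e_0/(y_1y_3),\\
z_{42}&=e_3a_1+e_1a_4\,y_3/y_4-e_0/(y_2y_4),\\
z_{22}&=-e_1a_4\,y_2/y_4-e_3a_3\,y_1/y_3+(e_0+e_1e_3e_4)/(y_3y_4),\\
z_{44}&=-e_1a_2\,y_3/y_2-e_3a_1\,y_4/y_1+(e_0+e_1e_2e_3)/(y_1y_2).
\end{aligned}
\end{equation}
Let $L$ be the field generated over $K$ by $e_0,\dots,e_4$ and the six elements \eqref{z}. Put $R=L[y_1,\dots,y_4]$, and let $R_{\le k}$ be the $L$-span of the monomials of degree at most $k$ in $y_1,\dots,y_4$.

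\begin{lemma}\label{local}
The ring $R$ is the localization of $B$ at the nonzero elements of $B\cap L$.
\end{lemma}

\begin{proof}
Six of the $2$-minors of $X$ are given by
\begin{equation}\label{mon}
\begin{aligned}
\Pi\,[13|13]&=e_1e_3,& \Pi\,[34|24]&=e_4y_1,& \Pi\,[24|12]&=-e_2y_3,\\
\Pi\,[24|24]&=e_2e_4,& \Pi\,[24|14]&=e_4y_2,& \Pi\,[23|24]&=e_2y_4 .
\end{aligned}
\end{equation}
Jacobi's identity yields $z_{22}z_{44}-z_{24}z_{42}=\delta e_1e_3$ and $z_{11}z_{33}-z_{13}z_{31}=\delta e_2e_4$. Hence $\delta\in L$, and $z_{ij}\in L$ whenever $i+j$ is even.

Let $j\in\{2,4\}$. The entries $(3,j)$ of $XX^{-1}$ and $(j,1)$ of $X^{-1}X$ vanish, so
$$
e_3z_{3j}=-y_3z_{2j}-y_2z_{4j},\qquad e_1z_{j1}=-y_4z_{j2}-y_1z_{j4}.
$$
Thus $z_{3j},z_{j1}\in R$. By Jacobi's identity again, each of $z_{11}z_{3j}-z_{1j}z_{31}$ and $z_{j1}z_{33}-z_{j3}z_{31}$ is $\pm\delta$ times one of the elements \eqref{mon}. Thus $z_{1j},z_{j3}\in R$, and we have shown $B\subset R$.

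Next we use the identities
\begin{align*}
[14|34][23|12]-[12|14][34|23]&=X_{13}X_{44}X_{21}X_{32},\\
[14|34][13|12][23|24]-[12|24][34|23][13|14]&=X_{13}X_{44}X_{11}X_{32}X_{22}X_{34}.
\end{align*}
Dividing them by $(\det X)^2$ and $(\det X)^3$, we see that $B\cap L$ contains $e_0e_4/\delta^2$ and $e_0e_1e_2e_4/\delta^3$. It also contains $e_0/\delta$, $e_1e_3/\delta$, $e_2e_4/\delta$, and the $z_{ij}/\delta$ with $i+j$ even. So its fraction field contains, successively, $e_4/\delta$, $e_2$, $e_2/\delta=(z_{31}-e_4)/\delta$, and $\delta$. It then contains all generators of $L$ and equals $L$. Finally, \eqref{mon} shows that the localization contains $y_1,\dots,y_4$.
\end{proof}

\begin{lemma}\label{dim}
For all $k\ge0$ we have $\dim_LR_{\le k}\le1+\sum_{j=1}^k4j$.
\end{lemma}

\begin{proof}
Substituting \eqref{z}, one finds
\begin{align*}
z_{22}y_3y_4+z_{44}y_1y_2+z_{24}y_1y_3+z_{42}y_2y_4&=e_1e_3(e_2+e_4),\\
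e_2z_{22}y_3y_4+e_4z_{44}y_1y_2-e_1z_{11}y_2y_3-e_3z_{33}y_1y_4&=e_0(e_2+e_4).
\end{align*}
Regard the left sides as quadratic forms over $L$ in four indeterminates. The first is irreducible, because $z_{22}z_{44}\ne z_{24}z_{42}$. The second is not a multiple of it. So they form a regular sequence, and the quotient by them has Hilbert function $1,4,8,12,\dots$. This quotient maps onto the graded ring associated with the filtration $R_{\le k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cof}]
Order the Laurent monomials in the variables $e_i,a_i,y_i$ by comparing successively the weights
\begin{gather*}
w_1=\deg_{y_1}+\dots+\deg_{y_4},\qquad w_2=-\deg_{e_4},\qquad w_3=\deg_{a_1}+\deg_{a_2},\\
w_4=-3\deg_{a_3}-\deg_{a_1},\qquad w_5=\deg_{y_1},
\end{gather*}
and break the remaining ties lexicographically.

Let $\bar A$ be the algebra generated by the $3$-minors of our matrix $X$. Then $B=\bigoplus_k\bar A_k/(\det X)^k$, and the $k$th summand has degree $-k$ in the entries of $X$. So $\ini(B)$ is a homomorphic image of $\ini(\bar A)$. By Lemma \ref{zero} it suffices to show that $\ini(B)$ is not finitely generated. We will compute its image in $\ZZ^2$ under the homomorphism $\pi=(w_1,w_5)$.

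\smallskip
\noindent{\bf Step 1: the field $L$.} Put $w'=(w_1,w_2,w_3)$, $w=(w_1,w_2,w_3,w_4)$ and
$$
\xi=\frac{e_3a_3\,y_1y_4}{e_1a_4\,y_2y_3},\quad
\eta=\frac{e_3a_1\,y_2y_4}{e_1a_2\,y_1y_3},\quad
f=\frac{y_2}{y_4}(1+\xi),\quad g=\frac{y_3}{y_2}(1+\eta).
$$
The monomials $\xi$ and $\eta$ have $w'$-weight $0$, while $w_4(\xi)=-3$ and $w_4(\eta)=-1$. The $w'$-initial forms of the elements \eqref{z} are
$$
-e_2a_4,\quad -e_2a_3,\quad e_1a_2,\quad e_3a_1,\quad -e_1a_4f,\quad -e_1a_2g .
$$
Moreover $\ini(f)=y_2/y_4$ and $\ini(g)=y_3/y_2$. So the initial monomials of the $11$ generators of $L$ are multiplicatively independent and lie in the kernel of $\pi$. It follows that $\pi(\ini(c))=0$ for every nonzero $c\in L$. By Lemma \ref{local}, $\pi(\ini(B))=\pi(\ini(R))$.

We also see that the $e_i$, the $a_i$, $f$ and $g$ are $w'$-initial forms of elements of $L$. Hence so is
$$
\tau=\frac{e_3^2a_1a_3}{e_1^2a_2a_4\,(fg)^2}=\frac{\xi\eta}{(1+\xi)^2(1+\eta)^2},
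$$
and $\kappa=\xi\eta$ is the $w$-initial form of an element of $L$.

\smallskip
\noindent{\bf Step 2: linear forms.} Put $\rho=y_2/((1+\xi)(1+\eta))$. The following are $w'$-initial forms of elements of $R_{\le1}$, all of the same $w'$-weight:
\begin{align*}
\frac{e_3a_3}{e_1a_4fg}\,y_1&=\rho\xi,& y_2&=\rho(1+\xi)(1+\eta),\\
y_3/g&=\rho(1+\xi),& fy_4&=\rho(1+\xi)^2(1+\eta).
\end{align*}
The same is then true for their nonzero $K[\tau]$-linear combinations. Among these are $\rho$, $\rho\xi$, $\rho\eta(1+\xi)$ and $\rho h$, where
\begin{align*}
h&=\xi^2+\xi\eta(1+\xi)-\tau-2\tau\eta(1+\xi)\\
&=\xi^2+\tau\bigl((1+\xi)^3(1+\eta)^2-1-2\eta(1+\xi)\bigr).
\end{align*}
The last bracket is $\eta^2$ plus a multiple of $\xi$ in $K[\xi,\eta]$. Hence $\ini_w(h)=\xi^2+\xi\eta^3$. Writing $\eta=\kappa\xi^{-1}$, we conclude that $R_{\le1}$ has elements with $w$-initial forms
\begin{equation}\label{node}
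y_2\xi^{-1},\qquad y_2,\qquad y_2\xi,\qquad y_2(\xi^2+\kappa^3\xi^{-2}).
\end{equation}

\smallskip
\noindent{\bf Step 3: higher degrees.} We claim that for $j\ge1$ and $|i|<2j$, the monomial $y_2^j\xi^i$ is the $w$-initial form of an element of $R_{\le j}$. For $j=1$ this is \eqref{node}. Let $j\ge2$. Multiplying the forms for $j-1$ by the first three forms in \eqref{node} gives all $|i|\le2j-2$. The product of $y_2^{j-1}\xi^{\pm(2j-3)}$ with the fourth form has two terms. Up to powers of $\kappa$ they are $y_2^j\xi^{\pm(2j-1)}$ and $y_2^j\xi^{\pm(2j-5)}$. The second has already been obtained and can be subtracted. This proves the claim.

In addition, the $j$th power of the fourth form has initial monomial $y_2^j\xi^{2j}$. Since $\pi(y_2^j\xi^i)=(j,i)$, the monoid $\pi(\ini(R))$ contains
$$
\Sigma=\{(0,0)\}\cup\{(j,i)\in\ZZ^2: j\ge1,\ -2j<i\le2j\}.
$$
For each $(j,i)\in\Sigma$ choose an element of $R_{\le j}$ that realizes it. By Step 1 these elements are linearly independent over $L$, and $\pi(\ini(r))\in\Sigma$ for every nontrivial $L$-linear combination $r$ of them. There are $4j$ of them for each $j\ge1$. By Lemma \ref{dim} they therefore span $R$.

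Thus $\pi(\ini(B))=\Sigma$. This monoid contains $(j,1-2j)$ for every $j\ge1$, but no nonzero point of the limit ray through $(1,-2)$. So it is not finitely generated, and neither is $\ini(B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC1}
W.~Bruns, A.~Conca,
KRS and powers of determinantal ideals,
Compositio Math. 111 (1998), 111--122.

\bibitem{BC2}
W.~Bruns, A.~Conca,
Sagbi combinatorics of maximal minors and a Sagbi algorithm,
J. Symb. Comput. 120 (2024), Article ID 102237.

\bibitem{BCL}
W.~Bruns, A.~Conca, F.~Lembo,
Sagbi bases, defining ideals and algebras of minors,
arXiv preprint, April 2025.

\bibitem{BCRV}
W.~Bruns, A.~Conca, C.~Raicu, M.~Varbaro,
Determinants, Gr\"obner bases and cohomology,
Springer Monographs in Mathematics, Springer, Cham, 2022.

\bibitem{DFGK}
J.~Drummond, J.~Foster, \"O.~G\"urdo\u{g}an, C.~Kalousios,
Algebraic singularities of scattering amplitudes from tropical geometry,
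arXiv:1912.08217.

\bibitem{HP}
N.~Henke, G.~Papathanasiou,
How tropical are seven- and eight-particle amplitudes?,
arXiv:1912.08254.

\bibitem{IW}
N.~Ilten, M.~Wrobel,
Khovanskii-finite valuations, rational curves, and torus actions,
J. Comb. Algebra 4 (2020), 141--166.

\bibitem{KM}
K.~Kaveh, C.~Manon,
Khovanskii bases, higher rank valuations, and tropical geometry,
SIAM J. Appl. Algebra Geom. 3 (2019), 292--336.

\bibitem{Kur1}
S.~Kuroda,
The infiniteness of the SAGBI bases for certain invariant rings,
Osaka J. Math. 39 (2002), 665--680.

\bibitem{Kur2}
S.~Kuroda,
A new class of finitely generated polynomial subalgebras without finite SAGBI bases,
arXiv:2110.08748.

\bibitem{Rei}
Z.~Reichstein,
SAGBI bases in rings of multiplicative invariants,
Comment. Math. Helv. 78 (2003), 185--202.

\bibitem{RS}
L.~Robbiano, M.~Sweedler,
Subalgebra bases,
in Commutative algebra (Salvador, 1988), Lecture Notes in Math. 1430, Springer, Berlin, 1990, 61--87.

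\bibitem{Sco}
J.~Scott,
Grassmannians and cluster algebras,
Proc. London Math. Soc. 92 (2006), 345--380.

\bibitem{SS}
D.~Speyer, B.~Sturmfels,
The tropical Grassmannian,
Adv. Geom. 4 (2004), 389--411.

\bibitem{Stu}
B.~Sturmfels,
Gr\"obner bases and convex polytopes,
University Lecture Series 8, American Mathematical Society, Providence, RI, 1996.

\end{thebibliography}
\end{document}
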